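\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sym}{\mathfrak{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title{Poly-free braid groups and elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F36; Secondary 20F55, 20F60, 32S25}
\keywords{Artin groups, complex braid groups, poly-free groups, local indicability, discriminants, Milnor fibers}

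\begin{abstract}
We use collinear triples on an elliptic curve to show that the Artin group of type $F_4$ is poly-free. In particular it is locally indicable, which settles the case left open by Mulholland and Rolfsen in their classification of locally indicable Artin groups of spherical type. More generally, we prove that the braid group of an irreducible finite complex reflection group $W$ of rank at least three is poly-free if and only if it is locally indicable, and that this happens exactly when $W$ is solvable.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $G$ is a group with a chain of subgroups
$1=G_0\trianglelefteq G_1\trianglelefteq\dots\trianglelefteq G_k=G$
in which every quotient $G_i/G_{i-1}$ is free, of finite or infinite rank. Then $G$ is called poly-free. Such a group is locally indicable: each of its non-trivial finitely generated subgroups maps onto $\Z$. Neither property passes from a subgroup of finite index to the whole group, even in the absence of torsion. The classical pure braid groups are all poly-free, while by the work of Gorin and Lin \cite{GL} the braid group $\Br_n$ is poly-free for $n\le 4$ and is not locally indicable for $n\ge 5$. For results on the poly-freeness of other Artin groups, see \cite{HS,BMP,Wu}.

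Mulholland and Rolfsen \cite{MR} extended the calculations of Gorin and Lin to the irreducible Artin groups of spherical type. They showed that the groups of types $A_n$ $(n\ge4)$, $B_n$ and $D_n$ $(n\ge5)$, $E_6$, $E_7$, $E_8$, $H_3$ and $H_4$ have finitely generated perfect commutator subgroups, and so are not locally indicable. They proved that all the other groups are locally indicable, with the exception of type $F_4$, which they left undetermined. To our knowledge this case has remained open.

In this paper we show that the Artin group of type $F_4$ is poly-free (Theorem~\ref{F4}). Arnold's description of the $F_4$ discriminant \cite{Arn} reduces the problem to a space of triples of distinct points with sum zero on a punctured torus. Filling in the puncture gives a finite cover of a configuration space, and we prove that the induced map of fundamental groups has free kernel. This step uses Morse theory for a geodesic length function on Teichm\"uller space, a method which Harris \cite{Har} applied to the hyperelliptic locus.

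We then treat the braid group $B(W)$ of any irreducible finite complex reflection group $W$ of rank at least three. If $W$ is solvable then $B(W)$ is poly-free. If it is not, then the Milnor fiber of a discriminant provides a non-trivial finitely generated perfect subgroup of $B(W)$ (Theorem~\ref{main}). These results concern the groups $B(W)$ themselves. They do not decide Bestvina's question \cite{Bv} of whether every Artin group of spherical type has a poly-free subgroup of finite index.

\section{Braid groups and discriminants}

\subsection{Background}\label{background}
We begin with some standard properties of poly-free groups.

\begin{lemma}\label{closure}
Subgroups of poly-free groups are poly-free, and an extension of a poly-free group by a poly-free group is poly-free. Every poly-free group is locally indicable.
\end{lemma}

\begin{proof}
Let $(G_i)$ be a chain as in the introduction and let $H\le G$. Then $(H\cap G_i)/(H\cap G_{i-1})$ embeds in $G_i/G_{i-1}$, so it is free. For an extension, we follow a chain for the kernel by the preimage of a chain for the quotient. Finally, if $H\ne1$ and $i$ is minimal with $H\le G_i$, then the image of $H$ in $G_i/G_{i-1}$ is a non-trivial free group, which maps onto $\Z$.
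\end{proof}

Let $W$ be a finite complex reflection group acting on $V=\C^n$. Our references for these groups are \cite{BMR,OT}, and we use the notation of Shephard and Todd \cite{ST}. A choice of basic invariants identifies $V/W$ with $\C^n$. The image of the union of the reflecting hyperplanes is the zero set of a reduced quasi-homogeneous polynomial $\Delta_W$, the discriminant, whose irreducible factors correspond to the $W$-orbits of hyperplanes. The braid group of $W$ is
\[
B(W)=\pi_1\bigl(\C^n-\Delta_W^{-1}(0)\bigr).
\]
It maps onto $W$, and it is generated by meridians of the discriminant, which are called braid reflections. When $W$ is a Coxeter group, $B(W)$ is the Artin group of the same type \cite{Bri}.

A parabolic subgroup of $W$ is the stabilizer $W_0$ of a vector of $V$. It is again a reflection group, and the inclusion $W_0\to W$ lifts to a homomorphism $B(W_0)\to B(W)$, see \cite[Section~2]{BMR}.

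We write $C_n$ for the space of monic polynomials of degree $n$ with distinct roots, and $C_n^0$ for the subspace where the roots have sum zero. Both are aspherical with fundamental group $\Br_n$. The commutator subgroup of $\Br_3$ is free, and that of $\Br_4$ is a semidirect product of two free groups \cite{GL}. Hence $\Br_3$ and $\Br_4$ are poly-free.

\begin{example}\label{monomial}
We recall the structure of $B(W)$ for $W=G(de,e,n)$ with $de\ge2$ and $n\ge 2$, compare \cite{BMR,CM,CP}. To $z\in\C^n$ associate
\[
g(y)=\prod_{i=1}^n\bigl(y-z_i^{de}\bigr)\quad\text{and}\quad t=(z_1\cdots z_n)^d .
\]
This identifies $V/W$ with the space of pairs $(g,t)$ such that $g$ is monic of degree $n$ and $t^e=(-1)^ng(0)$. The complement of the discriminant is given by the condition $g\in C_n$, together with $t\neq0$ when $d>1$.

Write $g(y)=g_0(y+c)$ with $g_0\in C_n^0$. The fiber of the map $(g,t)\mapsto g_0$ is the curve $t^e=(-1)^ng_0(c)$ in the $(c,t)$-plane, with the points $t=0$ removed when $d>1$. This map is locally trivial, because an isotopy of the $c$-plane which follows the roots of $g_0$ lifts to the cyclic covers branched over these roots. The fiber is a connected non-compact surface and the base is aspherical, so $B(W)$ maps onto $\Br_n$ with free kernel. Thus $B(W)$ is poly-free if $n\le4$.
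\end{example}

\begin{example}\label{shephard}
By \cite{OS}, the groups $G_{25}$, $G_{26}$ and $G_{32}$ have the same discriminants as the Coxeter groups of types $A_3$, $B_3$ and $A_4$, respectively. Hence $B(G_{25})\cong\Br_4$ and $B(G_{26})\cong B(G(2,1,3))$ are poly-free, while $B(G_{32})\cong\Br_5$.
\end{example}

\subsection{The Milnor fiber}
Let $F_W=\Delta_W^{-1}(1)$ be the Milnor fiber of the discriminant. The next result is well known. For real $W$, the identification of $\pi_1(F_W)$ with the kernel of the length homomorphism is given in \cite[Section~3]{BFW}, and the same argument applies in the complex case.

\begin{proposition}\label{milnor}
Suppose $W\neq1$. There is an exact sequence
\[
1\to\pi_1(F_W)\to B(W)\to\Z\to1
\]
in which each braid reflection maps to $1\in\Z$. If $W$ is transitive on its reflecting hyperplanes, then $\pi_1(F_W)$ is the commutator subgroup $B(W)'$, and this group is finitely generated.
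\end{proposition}

\begin{proof}
Since $\Delta_W$ is quasi-homogeneous, it fibers the complement of its zero set over $\C^*$ with fiber $F_W$ \cite{Mil}. Since it is reduced, it takes each meridian to a loop of winding number one. So $F_W$ is connected, and the homotopy sequence of the fibration is the stated sequence. If there is a single orbit of hyperplanes, all braid reflections are conjugate, so the map to $\Z$ is the abelianization. Finally, $F_W$ is a smooth affine variety, and therefore has the homotopy type of a finite complex.
\end{proof}

\begin{example}\label{ranktwo}
If $W$ has rank two then $F_W$ is a non-compact surface, so $\pi_1(F_W)$ is free and $B(W)$ is poly-free. If $W$ has rank one then $B(W)\cong\Z$.
\end{example}

\section{Convex functions and complements}

In this section we give a criterion for the complement of a family of submanifolds to have free fundamental group, and we recall why it applies in Teichm\"uller space.

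\subsection{A criterion for freeness}
Let $M$ be a Riemannian manifold, not necessarily complete, in which any two points are joined by a unique geodesic. We call a submanifold of $M$ \textbf{convex} if it is non-empty, closed as a subset, totally geodesic, and contains the geodesic joining any two of its points. The fixed set of an isometry of $M$ is convex whenever it is non-empty. The following argument is of the kind used in \cite{Har}.

\begin{proposition}\label{morse}
Suppose $f\colon M\to\R$ is smooth, proper and bounded below, and has positive definite Hessian everywhere. Let $\cS$ be a locally finite family of pairwise disjoint convex submanifolds of codimension two. Then the fundamental group of $N=M-\bigcup_{S\in\cS}S$ is free.
\end{proposition}

\begin{proof}
The function $f$ attains its minimum at some point $o$. As $f$ is strictly convex along geodesics, $o$ is its only critical point. We may assume that $o\in N$. Indeed, take $o'\in N$ close to $o$ and subtract $\chi\lambda$ from $f$, where $\chi$ is a fixed compactly supported cut-off function equal to $1$ near $o$, and $\lambda$ is the linear function, in a chart centered at $o$, with $d\lambda=df_{o'}$. If $o'$ is close enough to $o$, the new function satisfies the hypotheses, and its critical point is $o'$.

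In the same way, the restriction of $f$ to each $S\in\cS$ has exactly one critical point $z_S$, which is a non-degenerate minimum. We call the numbers $f(z_S)$ the special values. They are all greater than $f(o)$. Put
\[
M_c=f^{-1}(-\infty,c]\quad\text{and}\quad N_c=M_c\cap N.
\]
Each $M_c$ is compact, so it meets only finitely many members of $\cS$, and there are only finitely many special values below $c$. For $c$ slightly greater than $f(o)$ the space $N_c$ is a ball.

Suppose first that $f(o)<a<b$ and that $[a,b]$ contains no special value. A partition of unity gives a vector field $\xi$ near $f^{-1}[a,b]$ which satisfies $\xi f=-1$ and is tangent to every $S\in\cS$. Its flow deformation retracts $N_b$ onto $N_a$.

Now let $c$ be a special value, and call $S$ new if $f(z_S)=c$. For each new $S$ there are coordinates $(u,v,w)\in\R\times\R\times\R^{\dim M-2}$, centered at $z_S$, in which
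\[
S=\{u=v=0\}\quad\text{and}\quad f=c+u+|w|^2 .
\]
To find them, use the Morse lemma on $S$ to choose coordinates $(u_0,v_0,w)$ with $S=\{u_0=v_0=0\}$ and $f|_S=c+|w|^2$. The function $u=f-c-|w|^2$ vanishes on $S$, and its differential at $z_S$ is non-zero because $z_S\ne o$. So it can replace one of $u_0$ and $v_0$. We take these charts to be disjoint from each other and from the other members of $\cS$.

Let $a=c-\epsilon$ and $b=c+\epsilon$. We choose $\epsilon>0$ so small that $a>f(o)$, that $c$ is the only special value in $[a,b]$, and that the chart of each new $S$ contains both $S\cap M_b$ and the box $|u|,|v|,|w|^2\le\epsilon$. Define
\[
D_S=\{v=0,\ u\ge0,\ u+|w|^2\le\epsilon\}.
\]
This is a compact subset of $f^{-1}[c,b]$ which contains $S\cap M_b$. Choose a vector field $\xi$ near $f^{-1}[a,b]$ which satisfies $\xi f=-1$, equals $-\partial/\partial u$ near each $D_S$, and is tangent to the members of $\cS$ which are not new. The backward trajectory of a point of $D_S$ stays in $D_S$ until it reaches the level $f=b$. Hence a forward trajectory which starts in $M_b-D_S$ never enters $D_S$, and the flow deformation retracts
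\[
N_b'=N_b-\bigcup_{S\text{ new}}D_S
\]
onto $N_a$.

The space $N_b$ is the union of its open subset $N_b'$ and the disjoint open subsets
\[
O_S=\{|v|<u,\ u+|w|^2\le\epsilon\},\qquad S\text{ new}.
\]
Each $O_S$ is a convex set in its chart. It meets $N_b'$ in two such sets, given by $v>0$ and $v<0$. By induction $N_a$ is connected, so $N_b$ is connected, and van Kampen's theorem shows that $\pi_1(N_b)$ is the free product of $\pi_1(N_a)$ with one infinite cyclic group for each new $S$.

Thus each time we pass a special value, a free basis of $\pi_1(N_a)$ extends to a free basis of $\pi_1(N_b)$. Since $\pi_1(N)$ is the direct limit of these groups, it is free.
\end{proof}

\subsection{Teichm\"uller space}\label{teich}
Let $\TT$ be the Teichm\"uller space of a torus with three punctures. It is a cell of real dimension six. We give it the Weil--Petersson metric and use the following facts.
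\begin{enumerate}
\item Every mapping class, including those which permute the punctures, acts on $\TT$ by an isometry.
\item Any two points of $\TT$ are joined by a unique geodesic.
\item The hyperbolic length of an essential non-peripheral simple closed curve is a smooth positive function on $\TT$ with positive definite Hessian.
\item The sum of the lengths of a finite filling system of such curves is a proper function on $\TT$.
\end{enumerate}
The first is immediate from the definition of the metric. The second and third are due to Wolpert \cite{Wo1} and the fourth to Kerckhoff \cite{Ker}; see \cite{Wo2} for an account which includes punctured surfaces. So Proposition~\ref{morse} applies with $M=\TT$.

\section{Three points on a torus}

Let $T=\R^2/\Z^2$. The triples $p=(p_1,p_2,p_3)\in T^3$ with $p_1+p_2+p_3=0$ form a four-dimensional torus $A$.

\begin{definition}
Let $Y\subset A$ be the set of triples whose entries are distinct. For $i=1,2,3$ let $Z_i=\{p\in Y\mid p_i=0\}$, and put
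\[
U=Y-(Z_1\cup Z_2\cup Z_3).
\]
\end{definition}

The spaces $Y$ and $U$ are obtained from $A$ by removing finitely many submanifolds of codimension two, so they are connected. Each $Z_i$ is closed in $Y$ and has codimension two. Since the entries of a point of $Y$ are distinct, the $Z_i$ are pairwise disjoint.

Let $Q$ be the space of ordered pairs of distinct points of $T-\{0\}$. The homomorphism
\[
A\to T^2,\qquad p\mapsto(p_1-p_3,\ p_2-p_3)
\]
is surjective, and its kernel $\{(c,c,c)\mid 3c=0\}$ has order nine. The preimage of $Q$ is $Y$, so we obtain a nine-fold covering $\kappa\colon Y\to Q$.

\begin{lemma}\label{Y}
The group $\pi_1(Y)$ is poly-free.
\end{lemma}

\begin{proof}
Projection to the first point fibers $Q$ over a once-punctured torus, with fiber a twice-punctured torus \cite{FN}. Hence $\pi_1(Q)$ maps onto a free group with free kernel, and $\pi_1(Y)$ is a subgroup of $\pi_1(Q)$.
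\end{proof}

Let $\HH$ be the upper half-plane. For $\tau\in\HH$, the map $(r,s)\mapsto r+s\tau$ identifies $T$ with $\C/(\Z+\Z\tau)$. A point $(\tau,u,v)$ of $\HH\times Q$ therefore determines a compact Riemann surface of genus one, with the ordered marked points $u,v,0$ and the positively oriented basis $1,\tau$ of its first integral homology. Every such surface with marked points and basis is isomorphic to exactly one of these, and it has no automorphism other than the identity.

It follows that $\HH\times Q$ is the quotient of $\TT$ by the free action of the group of mapping classes which fix each marked point and act trivially on the homology of the closed torus. Since $\TT$ is simply connected, the quotient map lifts through $\mathrm{id}\times\kappa$ to a universal covering
\[
\rho\colon\TT\to\HH\times Y .
\]

\begin{lemma}\label{mirror}
Each connected component of $\rho^{-1}(\HH\times Z_i)$ is a convex submanifold of $\TT$ of codimension two.
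\end{lemma}

\begin{proof}
The marked surface determined by $(\tau,p)\in\HH\times Y$ is isomorphic, by a translation, to $\C/(\Z+\Z\tau)$ with the marked points $p_1,p_2,p_3$. The three indices thus play the same role, and we may take $i=3$. Consider the involution
\[
\iota(\tau,p_1,p_2,p_3)=(\tau,-p_2,-p_1,-p_3)
\]
of $\HH\times Y$. If $\iota$ fixes $(\tau,p)$ then $p_1+p_2=0$, so $p_3=0$. Conversely, $\iota$ fixes every point with $p_3=0$. So its fixed set is $\HH\times Z_3$.

The map $\iota$ covers the involution $\bar\iota(\tau,u,v)=(\tau,-v,-u)$ of $\HH\times Q$. Multiplication by $-1$ is an automorphism of $\C/(\Z+\Z\tau)$. Applying it, we see that $\bar\iota$ keeps the surface and its set of marked points, exchanges the first two labels, and negates the homology basis. Thus $\bar\iota$ is induced by any mapping class which exchanges the first two marked points and acts as $-1$ on the homology of the closed torus. Two lifts of $\bar\iota$ to $\TT$ differ by a deck transformation, which is also a mapping class. Every lift of $\iota$ is a lift of $\bar\iota$, and is therefore an isometry of $\TT$.

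Let $S$ be a component of $\rho^{-1}(\HH\times Z_3)$, choose $z\in S$, and let $j$ be the lift of $\iota$ which fixes $z$. The restriction $j|_S$ and the inclusion of $S$ are both lifts of $\rho|_S$, and they agree at $z$. So $j$ fixes $S$ pointwise. On the other hand, the fixed set of $j$ is contained in $\rho^{-1}(\HH\times Z_3)$, and it is convex, hence connected. It is therefore equal to $S$. The codimension of $S$ is two because $\rho$ is a covering.
\end{proof}

\begin{proposition}\label{kernel}
The homomorphism $\pi_1(U)\to\pi_1(Y)$ induced by inclusion has free kernel.
\end{proposition}

\begin{proof}
Let $\cS$ be the family of all components of the three sets $\rho^{-1}(\HH\times Z_i)$. Since the $Z_i$ are disjoint closed submanifolds of $Y$ and $\rho$ is a covering, $\cS$ is locally finite and its members are pairwise disjoint. The complement of their union is $N=\rho^{-1}(\HH\times U)$. By Lemma~\ref{mirror}, Section~\ref{teich} and Proposition~\ref{morse}, the group $\pi_1(N)$ is free.

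The space $N$ is connected, and it is the pullback to $\HH\times U$ of the universal cover of $\HH\times Y$. As $\HH$ is contractible, $\pi_1(N)$ is the kernel in question.
\end{proof}

Combining this with Lemmas~\ref{closure} and~\ref{Y} gives the following.

\begin{corollary}\label{U}
The group $\pi_1(U)$ is poly-free.
\end{corollary}

\section{Elliptic model for the braid group of type $F_4$}

Let $W$ be the Coxeter group of type $F_4$. Consider the family of polynomials
\[
h_\lambda(x,y)=x^2+y^3+\lambda_1xy+\lambda_2x+\lambda_3y+\lambda_4,\qquad\lambda\in\C^4 .
\]
Let $\Sigma\subset\C^4$ be the set of $\lambda$ for which $0$ is a critical value either of $h_\lambda$ or of its restriction to the line $x=0$. This is the bifurcation diagram of zeros of the boundary singularity $F_4$. A theorem of Arnold \cite{Arn}, see also \cite[Section~5.2]{AGV}, states that the germ of $(\C^4,\Sigma)$ at the origin is isomorphic to that of $(V/W,\Delta_W^{-1}(0))$. Both hypersurfaces are quasi-homogeneous, so the fundamental groups of their complements agree with the local ones. Hence $B(W)\cong\pi_1(\C^4-\Sigma)$.

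Put $P(y)=y^3+\lambda_3y+\lambda_4$ and $\ell(y)=(\lambda_1y+\lambda_2)/2$. Then
\[
h_\lambda(x,y)=\bigl(x+\ell(y)\bigr)^2+P(y)-\ell(y)^2
\quad\text{and}\quad h_\lambda(0,y)=P(y).
\]
So $\lambda$ lies in $\Sigma$ exactly when one of the monic cubics $P$ and $P-\ell^2$ has a multiple root. We conclude that $B(W)\cong\pi_1(X)$, where
\[
X=\{(P,\ell)\mid P\in C_3^0,\ \deg\ell\le1,\ P-\ell^2\in C_3\}.
\]
This space comes with a map
\[
\theta\colon X\to C_3^0\times C_3,\qquad \theta(P,\ell)=(P,\ P-\ell^2).
\]

We now describe a covering of each factor of the target. Let
\[
\Omega=\{(\omega_1,\omega_2)\in\C^*\times\C\mid \omega_2/\omega_1\in\HH\}\cong\C^*\times\HH .
\]
For $\omega\in\Omega$ let $\wp_\omega$ be the Weierstrass function of the lattice $\Lambda_\omega=\Z\omega_1+\Z\omega_2$, with invariants $g_2(\omega)$ and $g_3(\omega)$, and put
\[
P_\omega(y)=y^3-\tfrac14g_2(\omega)y-\tfrac14g_3(\omega).
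\]
By the classical theory of elliptic functions, $\omega\mapsto P_\omega$ is a covering $\Omega\to C_3^0$ with group $SL_2(\Z)$. Moreover, $z\mapsto(\tfrac12\wp_\omega'(z),\wp_\omega(z))$ identifies $(\C/\Lambda_\omega)-\{0\}$ with the affine curve
\[
E_\omega=\{(x,y)\in\C^2\mid x^2=P_\omega(y)\},
\]
and three distinct points of $E_\omega$ are collinear if and only if their sum in $\C/\Lambda_\omega$ is zero. We identify $T$ with $\C/\Lambda_\omega$ by the group isomorphism $(r,s)\mapsto r\omega_1+s\omega_2$, and write
\[
e_\omega\colon T-\{0\}\to E_\omega
\]
for the resulting homeomorphism.

For the second factor we take the covering of $C_3$ given by ordering the roots. The pullback under $\theta$ of the product of these two coverings is the covering $\widehat X\to X$ with total space
\[
\widehat X=\Bigl\{(\omega,\ell,y_1,y_2,y_3)\ \Bigm|\ (P_\omega,\ell)\in X,\ \ P_\omega-\ell^2=\prod_{i=1}^3(y-y_i)\Bigr\}.
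\]
The description of the non-tangent lines to a cubic curve by triples with sum zero is classical, see \cite{DL}. In our setting it takes the following form.

\begin{proposition}\label{model}
The space $\widehat X$ is homeomorphic to $\Omega\times U$.
\end{proposition}

\begin{proof}
Let $(\omega,p)\in\Omega\times U$ and write $e_\omega(p_i)=(x_i,y_i)$. If $y_i=y_j$ with $i\ne j$, then $p_i=\pm p_j$. The plus sign is excluded by the definition of $Y$. The minus sign would make the third entry of $p$ zero, which is excluded by the definition of $U$. So the $y_i$ are distinct.

The three points $(x_i,y_i)$ are collinear because $p_1+p_2+p_3=0$. Since $y_1\neq y_2$, the line through them has an equation $x=\ell(y)$, where $\ell$ has degree at most one and depends continuously on $(\omega,p)$. The monic cubic $P_\omega-\ell^2$ vanishes at $y_1,y_2,y_3$, so it equals $\prod_i(y-y_i)$. We obtain a continuous map
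\[
\Omega\times U\to\widehat X,\qquad(\omega,p)\mapsto(\omega,\ell,y_1,y_2,y_3).
\]

Conversely, a point of $\widehat X$ gives three distinct collinear points $(\ell(y_i),y_i)$ of $E_\omega$. Their preimages under $e_\omega$ are distinct and non-zero and have sum zero, so they form a point of $U$. The two constructions are mutually inverse. A continuous bijection between manifolds of the same dimension is a homeomorphism, and here both spaces have real dimension eight.
\end{proof}

\begin{theorem}\label{F4}
The Artin group of type $F_4$ is poly-free. In particular, it is locally indicable.
\end{theorem}

\begin{proof}
Consider $\theta_*\colon\pi_1(X)\to\Br_3\times\Br_3$. Its image is poly-free by Lemma~\ref{closure}. If a loop in $X$ has null-homotopic image under $\theta$, then it lifts to a loop in $\widehat X$. Hence $\ker(\theta_*)$ is contained in the subgroup $\pi_1(\widehat X)$ of $\pi_1(X)$. By Proposition~\ref{model} this subgroup is isomorphic to $\Z\times\pi_1(U)$, which is poly-free by Corollary~\ref{U}. So $\ker(\theta_*)$ is poly-free, and Lemma~\ref{closure} completes the proof.
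\end{proof}

\begin{remark}
The projection $\widehat X\to\Omega$ lifts the first component of $\theta$, so $\ker(\theta_*)$ lies in the factor $\pi_1(U)$. The proof therefore gives a chain of length at most seven. Four of its quotients come from $\Br_3\times\Br_3$, two from Lemma~\ref{Y} and one from Proposition~\ref{kernel}. We do not claim that all of its terms are normal in the whole group.
\end{remark}

\begin{remark}
Euler characteristics give a check on the model. We have $\chi(Y)=9\chi(Q)=18$, and each $Z_i$ is a torus with its four points of order at most two removed. So $\chi(U)=18+3\cdot4=30$. The group of the covering $\widehat X\to X$ is $SL_2(\Z)\times\Sym_3$, and $\chi(SL_2(\Z))=-1/12$. Hence the quotient of $X$ by the effective scaling action has orbifold Euler characteristic $-30/72=-5/12$. On the other hand, $W$ has exponents $1,5,7,11$, so its projectivized hyperplane complement has Euler characteristic $(1-5)(1-7)(1-11)=-240$. Dividing by the order $576$ of $W/\{\pm1\}$ again gives $-5/12$.
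\end{remark}

\section{Perfect subgroups and the classification}

To deal with the remaining reflection groups we compute the first homology of some of the Milnor fibers $F_W$.

Let $G$ be a group with $G/G'\cong\Z$ and with a finite set of generators, each of which maps to $1\in\Z$. Fix one of these generators $s$. The abelian group $H=G'/G''$ is a module over $\Z[q,q^{-1}]$, where $q$ acts as conjugation by $s$. For a generator $t$, let $d_t\in H$ be the class of $ts^{-1}$, so that $d_s=0$. The elements $ts^{-1}$ normally generate $G'$, so the $d_t$ generate the module $H$. If $t_0,\dots,t_{m-1}$ are generators, then the class of $t_0t_1\cdots t_{m-1}s^{-m}$ in $H$ is
\begin{equation}\label{word}
d_{t_0}+q\,d_{t_1}+\dots+q^{m-1}d_{t_{m-1}} .
\end{equation}
We say that generators $t$ and $u$ satisfy the braid relation of length $m$ if $tut\cdots=utu\cdots$, with $m$ letters on each side. Put
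\[
\varphi_2=1,\quad \varphi_3=1-q+q^2,\quad \varphi_4=1+q^2,\quad \varphi_5=1-q+q^2-q^3+q^4 .
\]

\begin{lemma}\label{alexander}
\hfill
\begin{enumerate}
\item Multiplication by $1-q$ is bijective on $H$.
\item If $t$ and $u$ satisfy the braid relation of length $m$, where $2\le m\le5$, then $\varphi_m\cdot(d_t-d_u)=0$.
\item An element of $H$ which is annihilated by $\varphi_3$ and by one of $\varphi_4$, $\varphi_5$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $G/[G,G']$ is a central extension of a cyclic group, so it is abelian. Thus $[G,G']=G'$, which says that $(1-q)H=H$. A surjective endomorphism of a noetherian module is injective.

(ii) By \eqref{word}, the element $d_t-d_u$ is annihilated by $\sum_{j=0}^{m-1}(-q)^j$. This sum is $\varphi_m$ for $m=3,5$ and is $(1-q)\varphi_m$ for $m=2,4$. Now use (i).

(iii) We have $\varphi_4-\varphi_3=q$ and $\varphi_5-q^2\varphi_3=1-q$, and both of these act bijectively.
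\end{proof}

In the next proposition, the case of $\Sym_5$ is due to Gorin and Lin \cite{GL} and that of $G_{23}$, which has type $H_3$, is in \cite{MR}.

\begin{proposition}\label{perfect}
Let $W$ be one of $\Sym_5$, $G_{23}$, $G_{24}$, $G_{27}$, $G_{29}$, $G_{31}$ and $G_{32}$. Then $B(W)'$ is finitely generated and perfect.
\end{proposition}

\begin{proof}
Each of these groups is transitive on its reflecting hyperplanes. By Proposition~\ref{milnor}, $B(W)'$ is finitely generated, and the discussion above applies to $G=B(W)$ with any finite generating set of braid reflections. We must show that every $d_t$ vanishes. For $G_{24}$, $G_{27}$, $G_{29}$ and $G_{31}$ we use the generators and relations found by Bessis and Michel \cite[Section~2]{BM}. Their presentations for the last two groups were confirmed in \cite{Bes}. We apply Lemma~\ref{alexander} without further mention.

For $\Sym_5$ and $G_{32}$ the braid group is $\Br_5$. Its standard generators $s,t,u,v$ satisfy $su=us$, $sv=vs$ and $tv=vt$. So $d_u=d_v=0$ and $d_t=d_v=0$.

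For $G_{23}$ the generators $s,t,u$ satisfy $su=us$, $tut=utu$ and $ststs=tstst$. So $d_u=0$. Then $d_t$ is annihilated by $\varphi_3$ and $\varphi_5$, and hence is zero.

For $G_{24}$ there are generators $s,t,u$ with
\[
sts=tst,\quad tutu=utut,\quad susu=usus,\quad sutsuts=usutsut .
\]
The second and third relations show that $\varphi_4$ annihilates $d_u$ and $d_t$. The first shows that $\varphi_3$ annihilates $d_t$, so $d_t=0$. By \eqref{word}, the last relation now gives
\[
(q+q^4-1-q^2-q^5)\,d_u=0 .
\]
Since $q^2d_u=-d_u$, the left side equals $d_u$.

For $G_{27}$ there are generators $s,t,u$ with
\[
stst=tsts,\quad tut=utu,\quad sus=usu,\quad stustustusts=tstustustust .
\]
The second and third relations show that $\varphi_3$ annihilates $d_u$ and $d_t$. The first shows that $\varphi_4$ annihilates $d_t$, so $d_t=0$. The last relation gives
\[
q^2(1-q)(1+q^3+q^6)\,d_u=0 .
\]
Since $q^3d_u=-d_u$, this says that $q^2(1-q)d_u=0$, so $d_u=0$.

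For $G_{29}$ there are generators $s,t,u,v$ whose relations include
\[
su=us,\quad sv=vs,\quad sts=tst,\quad tvtv=vtvt .
\]
So $d_u=d_v=0$. Then $d_t$ is annihilated by $\varphi_3$ and $\varphi_4$, and hence is zero.

For $G_{31}$ there are generators $s,t,u,v,w$ whose relations include
\[
sv=vs,\quad tv=vt,\quad tw=wt,\quad suw=uws .
\]
The first three give $d_v=d_t=d_w=0$. The last then gives $q\,d_u=d_u$, so $d_u=0$.
\end{proof}

\begin{theorem}\label{main}
Let $W$ be an irreducible finite complex reflection group of rank at least three. The following are equivalent.
\begin{enumerate}
\item $W$ is solvable.
\item $B(W)$ is poly-free.
\item $B(W)$ is locally indicable.
\item $B(W)$ has no non-trivial finitely generated perfect subgroup.
\item $W$ is $\Sym_4$, $G_{25}$, $G_{26}$, $G_{28}$, or $G(de,e,n)$ with $de\ge2$ and $n\in\{3,4\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose (v) holds. The group $G(de,e,n)$ maps onto $\Sym_n$ with abelian kernel, so it is solvable for $n\le4$. The other four groups have orders $24$, $648$, $1296$ and $1152$. These involve only the primes $2$ and $3$, so the groups are solvable by Burnside's theorem. This proves (i). Statement (ii) holds for $\Sym_4$ because $\Br_4$ is poly-free. It holds for $G(de,e,n)$ by Example~\ref{monomial}, and for $G_{25}$ and $G_{26}$ by Example~\ref{shephard}. The group $G_{28}$ is the Coxeter group of type $F_4$, to which Theorem~\ref{F4} applies. By Lemma~\ref{closure}, (ii) implies (iii). A perfect group does not map onto $\Z$, so (iii) implies (iv).

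It remains to show that (i) and (iv) both fail when (v) fails. By the Shephard--Todd classification, $W$ is then $\Sym_n$ or $G(de,e,n)$ with $n\ge5$, or one of
\[
G_{23},\ G_{24},\ G_{27},\ G_{29},\ G_{30},\ \dots,\ G_{37}.
\]
We claim that $W$ has a parabolic subgroup $W_0$, possibly $W$ itself, which is on the list of Proposition~\ref{perfect}. For $\Sym_n$ and $G(de,e,n)$, the stabilizer of $(1,1,1,1,1,2,3,\dots,n-4)$ is $\Sym_5$. The group $G_{30}$ has type $H_4$, so it has the parabolic subgroup $G_{23}$. Each of $G_{33},\dots,G_{37}$ has a parabolic subgroup of type $A_4$, see \cite[Appendix~C]{OT}. The other groups are themselves on the list.

Let $L$ be the image of $B(W_0)'$ under the homomorphism $B(W_0)\to B(W)$ of Section~\ref{background}. By Proposition~\ref{perfect}, $L$ is finitely generated and perfect. Its image in $W$ is the commutator subgroup $W_0'$, which is non-trivial because $W_0$ is not abelian. So $L\ne1$, and (iv) fails. The group $W_0'$ is a quotient of $L$, so it is a non-trivial perfect subgroup of $W$, and (i) fails.
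\end{proof}

\begin{remark}
The hypothesis on the rank is needed for statement (i). The rank two groups $G_{16},\dots,G_{22}$ are not solvable, but their braid groups are poly-free by Example~\ref{ranktwo}. That example and Theorem~\ref{main} together decide poly-freeness and local indicability for the braid group of every finite complex reflection group, since $B(W_1\times W_2)\cong B(W_1)\times B(W_2)$.
\end{remark}

\begin{corollary}
An Artin group of spherical type is poly-free if and only if it is locally indicable, and this holds if and only if its Coxeter group is solvable. Equivalently, each irreducible component has type $A_1$, $A_3$, $B_3$, $B_4$, $D_4$, $F_4$, or $I_2(m)$ with $m\ge3$.
\end{corollary}

\begin{proof}
Each of the three properties holds for a finite direct product exactly when it holds for every factor. An irreducible finite Coxeter group of rank at most two is solvable, and its Artin group is poly-free by Example~\ref{ranktwo}. In higher rank we apply Theorem~\ref{main}. The Coxeter groups listed in part (v) of that theorem are those of types $A_3$, $B_3$, $B_4$, $D_4$ and $F_4$.
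\end{proof}

\end{document}
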